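\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Cg}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Is}{\mathbf{I}}
\newcommand{\TV}{d_{\mathsf{TV}}}
\newcommand{\Rts}{R^{\mathrm{ts}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bv}{\bm{b}}\newcommand{\cv}{\bm{c}}\newcommand{\ev}{\bm{e}}
\newcommand{\gv}{\bm{g}}\newcommand{\uv}{\bm{u}}\newcommand{\vv}{\bm{v}}
\newcommand{\wv}{\bm{w}}\newcommand{\xv}{\bm{x}}\newcommand{\yv}{\bm{y}}
\newcommand{\zv}{\bm{z}}\newcommand{\xiv}{\bm{\xi}}

\begin{document}

\title{Compute--Forward at Low SNR:\\ Computation Beats Joint Decoding by a Nearly Cubic Margin}
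\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver that wants the sum of $K$ codewords sent over a Gaussian multiple-access channel with total signal-to-noise ratio (SNR) $S$ can decode all of the messages, at sum rate $\frac12\log(1+S)$. At low SNR, where lattice codes fail, this has been the best known strategy. This paper shows that it is never optimal. A short dictionary, shared by the users and hidden beneath Gaussian codewords, achieves a strictly higher rate for every $K\ge2$ and every $S>0$. Consequently, time sharing between joint decoding and lattice codes is strictly suboptimal for all $0<S\le Ke-1$. With many users, the scheme achieves $\frac14\log(1+S)+\frac S8+\frac{S}{8(1+S)}$, up to $11\%$ more than time sharing. For two users, we prove a converse for arbitrary codebooks: no linear combination of both codewords can be decoded at a sum rate above $\frac12\log(1+S)+S^3$. The scheme attains this gain up to a logarithmic factor. Hence the two-user capacity for computing the sum of codewords is $\frac12\log(1+S)+S^{3+o(1)}$ as $S\to0$.
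\end{abstract}

\begin{IEEEkeywords}
Compute--forward, computation capacity, multiple-access channel, low SNR, soft covering, innovations.
\end{IEEEkeywords}

\section{Introduction}
Suppose that $K$ transmitters share a Gaussian channel and that the receiver needs only the sum of their codewords. We ask how much faster they can signal than if every message were needed. K\"orner and Marton~\cite{KM} showed, in a source coding problem, that a sum can be cheaper to convey than its summands. For Gaussian channels, the corresponding gains come from lattice codes~\cite{WNPS,NCL,NG}. If each user has power $S/K$ and the noise has unit variance, lattice codes achieve the sum rate
\begin{equation}\label{eq:lattice}
\frac K2\log\frac{1+S}{K}.
\end{equation}
This is close to the cut-set bound at high SNR, but it is not even positive when $S\le K-1$. At low SNR, the best known strategy uses no algebraic structure. The receiver decodes all messages jointly, at sum rate
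\begin{equation}\label{eq:joint}
\frac12\log(1+S).
\end{equation}
Between the two regimes, one can time-share~\cite{WNPS}.

Much has since been learned about nested linear codes. Lim \emph{et al.}~\cite{LFPNG} analyzed them by joint typicality, and Pastore \emph{et al.}~\cite{PLFNG} obtained a simultaneous-decoding rate region for Gaussian channels with any number of users and linear combinations. Non-Gaussian inputs can exceed both \eqref{eq:lattice} and \eqref{eq:joint} near the SNR at which they cross~\cite{ZG,LFPNG}, but we know of no published rate above their concave envelope. Less is known about converses. Sen, Lim and Kim~\cite{SLK} proved one for a random ensemble of nested linear codes, and Khisti, Hern and Narayanan~\cite{KHN} improved on the cut-set bound for an erasure channel. For arbitrary codes on the Gaussian channel, we know of no published improvement on the cut-set bound. With two users, that bound exceeds \eqref{eq:joint} by about $S^2/8$. It has thus been unclear whether structure helps at all at low SNR and, if it does, by how much.

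This paper answers the first question for any number of users, and the second for two users up to a logarithmic factor. To see where a gain can come from, let two users each pick a word from the \emph{same} dictionary of length $d$. The sum of the two words does not say who sent which, so the users inject about $\log2$ nats more than the receiver has to learn. On its own this saving is useless, since a code of length $d$ must back off from capacity by order $\sqrt d$ nats. We therefore superimpose long Gaussian codewords, to be decoded first. The dictionary is chosen large enough to look like white noise while those codewords are present, and small enough to be decodable once they are removed. The Gaussian layer then collects the rate that the short code leaves unused. All remaining losses are exponentially small in $d$, and the sum rate is
\begin{equation}
\frac12\log(1+S)+\frac{\log2-o(1)}{d}.
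\end{equation}
At low SNR, a length $d$ of order $S^{-3}\log(1/S)$ suffices. Theorem~\ref{thm:gain} makes this precise for every $K$, and Theorem~\ref{thm:many} gives a closed-form rate for many users.

The converse, Theorem~\ref{thm:converse}, shows that no pair of codebooks gains more than $S^3$. A code can only gain from the uncertainty about the codewords that is left when their sum is known. We resolve this uncertainty with a genie that turns the first codeword into white noise, in which the second codeword is decodable. If the channel output is nearly Gaussian, the genie needs to reveal very little. If it is not, the code has already lost as much rate as the genie reveals, up to a term of order $S^3$.

Several ingredients are borrowed. Layering a structured code with an unstructured one goes back to Ahlswede and Han~\cite{AH}, and was carried over to multiple-access channels by Padakandla and Pradhan~\cite{PP}. Tsujino and Watanabe~\cite{TW} study when multi-letter versions of that construction help for binary sources. Shared codebooks, from which only an unordered list or a histogram is recovered, underlie unsourced random access~\cite{Pol} and type-based multiple access~\cite{MT}. Our many-user dictionary is divided into sections of unequal power, as in sparse superposition codes~\cite{JB}. The hiding step is soft covering~\cite{HV,Cuff}. The near-Gaussian output of a good code was exploited in a converse for interference channels in~\cite{PW}, and our genie is built from F\"ollmer's drift~\cite{Lehec}. What is new is the way these tools are combined, and the resulting capacity bounds.

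Section~\ref{sec:notation} fixes notation and Section~\ref{sec:problem} states the problem. Section~\ref{sec:prelim} collects the lemmas, Section~\ref{sec:main} presents the main theorems, and Section~\ref{sec:special} works out their consequences. Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

\section{Notation}\label{sec:notation}
Logarithms are natural, and $\Cg(s)=\frac12\log(1+s)$. Vectors in Euclidean space are written in bold, $\|\cdot\|$ is the Euclidean norm, $\|\cdot\|_1$ is the $1$-norm, and $(a)_+=\max\{a,0\}$. The density of $\Nc(\mathbf 0,v\Is)$ is $\varphi_v$, the dimension being clear from context. We write $D(\cdot\|\cdot)$ for relative entropy and $\TV$ for total variation distance, which is half the $L^1$ distance. Unless stated otherwise, $\zv\sim\Nc(\mathbf 0,\Is)$ is independent of the signals to which it is added.

\section{Problem statement}\label{sec:problem}
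Over $n$ channel uses, the receiver observes
\begin{equation}
\yv=\xv_1+\dots+\xv_K+\zv .
\end{equation}
Channel gains are absorbed into the power constraints $P_1,\dots,P_K$, and $S=\sum_kP_k$ is the total SNR. Fix non-zero real coefficients $\beta_1,\dots,\beta_K$. A code consists of
\begin{itemize}
\item $K$ independent messages, the $k$-th uniform on a set of size $\lceil e^{nR_k}\rceil$;
\item $K$ one-to-one encoders, which map these messages to codewords $\xv_k\in\mathbb R^n$ with $\E\|\xv_k\|^2\le nP_k$;
\item a decoder, which estimates $\sum_k\beta_k\xv_k$ from $\yv$.
\end{itemize}
A rate tuple is achievable if the probability that the estimate is not exactly correct can be made to vanish as $n\to\infty$. This covers the Gaussian compute--forward problem of~\cite{PLFNG} with one receive antenna and one linear combination; each $\beta_k$ accounts for an integer coefficient and a scaling parameter. No structure is imposed on the codebooks.

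\begin{definition}[Computation capacity]
Let $P_k=S/K$ for all $k$. We denote by $C_K(S)$ the supremum of achievable sum rates when $\beta_1=\dots=\beta_K=1$. We denote by $C_K^\oplus(S)$ the same supremum when the messages are bit strings of equal length and the decoder estimates their modulo-two sum instead.
\end{definition}

By time sharing with power control, $C_K$ is concave. The rate \eqref{eq:lattice} is achievable by~\cite[Cor.~1]{PLFNG}, and \eqref{eq:joint} by the multiple-access coding theorem~\cite{EK}. Therefore $C_K$ is at least the concave envelope of these two rates,
\begin{equation}\label{eq:ts}
\Rts_K(S)=
\begin{cases}
\frac12\log(1+S), & 1+S\le e,\\[1mm]
\frac{1+S}{2e}, & e\le 1+S\le Ke,\\[1mm]
\frac K2\log\frac{1+S}K, & 1+S\ge Ke .
\end{cases}
\end{equation}
The cut-set bound is $C_K(S)\le K\Cg(S/K)$.

\section{Preliminaries}\label{sec:prelim}
The first subsection serves the coding scheme, and the other two serve the converse.

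\subsection{Short Gaussian codebooks}
For signal variance $a$ and noise variance $\sigma^2$, the information density in $\mathbb R^d$ is
\begin{equation}
\imath(\cv;\yv)=\log\frac{\varphi_{\sigma^2}(\yv-\cv)}{\varphi_{a+\sigma^2}(\yv)} .
\end{equation}
We need standard tail and soft-covering bounds, with explicit dependence on the power.

\begin{lemma}\label{lem:short}
Let $0<a\le1/8$, $\sigma^2\ge1$ and $0<t\le4da$. Put $\rho=a/\sigma^2$ and $q=e^{-t^2/(4da)}$, and let $\cv_1,\dots,\cv_M$ be i.i.d.\ $\Nc(\mathbf 0,a\Is_d)$.
\begin{enumerate}
\item Each of the two events $\pm\bigl(\imath(\cv_1;\cv_1+\sigma\zv)-d\Cg(\rho)\bigr)\ge t$ has probability at most $q$.
\item If $\log M\ge d\Cg(\rho)+2t$, then
\begin{equation}
\E\,\TV\Bigl(\frac1M\sum_{m=1}^M\varphi_{\sigma^2}(\cdot-\cv_m),\ \varphi_{a+\sigma^2}\Bigr)\le q+e^{-t/2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:short}.
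\end{IEEEproof}

\subsection{Innovations}
Let $\vv\in\mathbb R^n$ take finitely many values, and let $(\bv_t)_{0\le t\le1}$ be an independent standard Brownian motion. Define
\begin{equation}\label{eq:filter}
\yv_t=t\vv+\bv_t,\qquad
\hat\vv_t=\E[\vv\mid \yv_r,\ r\le t],\qquad
\wv_t=\yv_t-\int_0^t\hat\vv_r\dd r .
\end{equation}

\begin{lemma}[Classical facts]\label{lem:classical}
The process $\wv$ is a standard Brownian motion, and
\begin{equation}\label{eq:duncan}
I(\vv;\vv+\zv)=\frac12\int_0^1\E\|\vv-\hat\vv_t\|^2\dd t .
\end{equation}
Moreover, if $\bm\mu_t$ is a square-integrable process adapted to the filtration generated by $\vv$ and $\bv$, then
\begin{equation}\label{eq:follmer}
I\Bigl(\vv;\ \bv_1-\int_0^1\bm\mu_t\dd t\Bigr)\le\frac12\int_0^1\E\|\bm\mu_t\|^2\dd t .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The first claim is the innovations theorem~\cite[Ch.~7]{LS}. The second is Duncan's theorem~\cite{Duncan}, since $\yv_1$ is a sufficient statistic for $\vv$. By~\cite[Prop.~1]{Lehec}, a Brownian motion with an adapted drift has relative entropy, with respect to Wiener measure, at most half the expected energy of the drift. Apply this conditionally on $\vv$ and keep only the endpoint $\xiv$ of the path. Then \eqref{eq:follmer} follows from $I(\vv;\xiv)\le\E\,D(P_{\xiv|\vv}\|\varphi_1)$.
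\end{IEEEproof}

\subsection{Completing a signal to white noise}
\begin{definition}[Completion]
A \emph{completion} of a random vector $\vv\in\mathbb R^n$ is a jointly distributed vector $\xiv$ such that $\vv+\xiv\sim\Nc(\mathbf 0,\Is)$. Its \emph{cost} is $I(\vv;\xiv)$.
\end{definition}

The next lemma says that a weak signal that nearly achieves the capacity of the Gaussian channel has a cheap completion.

\begin{lemma}[Cheap completions]\label{lem:completion}
Let $\vv\in\mathbb R^n$ take finitely many values, with $\E\|\vv\|^2\le nS$. Then $\vv$ has a completion of cost at most
\begin{equation}\label{eq:cost1}
\frac{nS}2-I(\vv;\vv+\zv),
\end{equation}
and a completion of cost at most
\begin{equation}\label{eq:cost2}
(1+S)^3\bigl(n\Cg(S)-I(\vv;\vv+\zv)\bigr)+\frac{nS^3}8 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:completion}.
\end{IEEEproof}

Completions bound the uncertainty that remains once a linear combination is known.

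\begin{lemma}[Genie]\label{lem:genie}
Let $\xv_1,\xv_2,\xv'\in\mathbb R^n$ be independent and take finitely many values, and let $|\beta|\le1$. If $\xv_1+\xv'$ has a completion of cost $\chi$, then
\begin{equation}
H(\xv_2\mid\beta\xv_1+\xv_2)\le H(\xv_2\mid\xv_2+\zv)+\chi .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Generate the completion $\xiv$ from $\xv_1+\xv'$ using fresh randomness, and let $\zv'\sim\Nc(\mathbf 0,\Is)$ be independent of everything else. The vector
\[
\tilde\zv=\beta(\xv_1+\xv'+\xiv)+\sqrt{1-\beta^2}\,\zv'
\]
is standard Gaussian and independent of $\xv_2$. With $\uv=\beta\xv_1+\xv_2$, the sum $\xv_2+\tilde\zv$ is a function of $(\uv,\xv',\zv',\xiv)$. Therefore
\begin{align*}
H(\xv_2|\uv)&=H(\xv_2|\uv,\xv',\zv',\xiv)+I(\xv_2;\xiv|\uv,\xv',\zv')\\
&\le H(\xv_2|\xv_2+\tilde\zv)+I(\xv_1,\xv_2,\xv',\zv';\xiv).
\end{align*}
The last term equals $I(\xv_1+\xv';\xiv)=\chi$.
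\end{IEEEproof}

\section{Achievable rates and a converse}\label{sec:main}

\subsection{Coding with a shared dictionary}
\begin{definition}[Dictionary ensemble]\label{def:ensemble}
Fix a length $d$, powers of two $M_1,\dots,M_L$, and positive numbers $a_1,\dots,a_L,b$. The random dictionary $\Dc$ consists of independent words $\cv_{i,m}\sim\Nc(\mathbf 0,a_i\Is_d)$, where $1\le i\le L$ is the section and $1\le m\le M_i$. Each user picks one word from each section, uniformly and independently. Let $N_{i,m}$ be the number of users that pick $\cv_{i,m}$, and let $N=(N_{i,m})$. With an independent $\gv\sim\Nc(\mathbf 0,b\Is_d)$, define
\begin{equation}
\vv=\sum_{i,m}N_{i,m}\cv_{i,m},\qquad
I_{\mathsf G}=I(\gv;\gv+\vv+\zv\mid\Dc),\qquad
H_{\mathsf N}=H(N\mid\vv+\zv,\Dc).
\end{equation}
\end{definition}

The first theorem describes the two-layer scheme. Its proof uses standard arguments, in the spirit of~\cite{KM,AH,PP}.

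\begin{theorem}[Two-layer scheme]\label{thm:scheme}
If $K\sum_ia_i+b<S$ and $I_{\mathsf G}>KH_{\mathsf N}$, then
\begin{equation}\label{eq:scheme}
\min\{C_K(S),C_K^\oplus(S)\}\ge\frac1d\Bigl(K\sum_{i=1}^L\log M_i+I_{\mathsf G}-KH_{\mathsf N}\Bigr).
\end{equation}
\end{theorem}

The main work lies in choosing the ensemble. One section is enough to beat joint decoding.

\begin{theorem}[Gain at every SNR]\label{thm:gain}
There is an absolute constant $c_0>0$ such that, for every $K\ge2$ and $S>0$, with $s=\min\{S,1\}$,
\begin{equation}\label{eq:gain}
\min\{C_K(S),C_K^\oplus(S)\}\ge\frac12\log(1+S)+c_0\,\frac{s^3\log K}{\log(2K/s)} .
\end{equation}
\end{theorem}

The constant supplied by the proof is very small, and we have not optimized it. With many users and many sections, the gain is substantial and has a closed form.

\begin{theorem}[Many users]\label{thm:many}
For every $S>0$, we have $\liminf_{K\to\infty}\min\{C_K(S),C_K^\oplus(S)\}\ge F(S)$, where
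\begin{equation}
F(S)=\frac12\log(1+S)+\frac18\int_0^S\Bigl(\frac u{1+u}\Bigr)^2\dd u
=\frac14\log(1+S)+\frac S8+\frac S{8(1+S)} .
\end{equation}
\end{theorem}

Theorems~\ref{thm:scheme}, \ref{thm:gain} and~\ref{thm:many} are proved in Appendices~\ref{app:scheme}, \ref{app:gain} and~\ref{app:many}.

\subsection{A converse for arbitrary codebooks}
\begin{theorem}[Two-user converse]\label{thm:converse}
Let $K=2$, with any powers $P_1,P_2$ and any non-zero coefficients $\beta_1,\beta_2$. Every achievable rate pair satisfies $R_1\le\Cg(P_1)$, $R_2\le\Cg(P_2)$ and
\begin{equation}\label{eq:converse}
R_1+R_2\le\frac12\log(1+S)+S^3,\qquad S=P_1+P_2 .
\end{equation}
\end{theorem}
The proof is given in Appendix~\ref{app:converse}.

\begin{remark}
Without the term $S^3$, these inequalities describe the multiple-access capacity region, which is achievable. Theorem~\ref{thm:converse} therefore determines the entire two-user computation capacity region to within $S^3$. The cut-set bound leaves a gap of about $P_1P_2/2$.
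\end{remark}

\begin{remark}\label{rem:scope}
The converse uses the fact that the receiver recovers a linear combination of the \emph{transmitted} codewords. It also applies to any code for a finite-field sum whose receiver can recover such a combination, as ours can. It does not bound $C_2^\oplus$ in general, nor does it cover the nonlinear modulation mappings allowed in~\cite{PLFNG}.
\end{remark}

\section{Special cases}\label{sec:special}

\subsection{Two users at low SNR}
Theorems~\ref{thm:gain} and~\ref{thm:converse} together give the following.

\begin{corollary}\label{cor:two}
There is an absolute constant $c_1>0$ such that, for $0<S\le1$,
\begin{equation}
\frac{c_1S^3}{\log(4/S)}\ \le\ C_2(S)-\frac12\log(1+S)\ \le\ S^3 .
\end{equation}
\end{corollary}

In particular, $C_2(S)=S/2-S^2/4+O(S^3)$, whereas the cut-set bound is $S/2-S^2/8+O(S^3)$. Computing the sum thus has the same minimum energy per bit and the same wideband slope~\cite{Verdu} as decoding both messages, although its capacity is larger at every SNR.

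\subsection{Comparison with time sharing}
\begin{corollary}\label{cor:ts}
For every $K\ge2$ there is an $\epsilon_K>0$ such that $C_K(S)>\Rts_K(S)$ whenever $0<S<Ke-1+\epsilon_K$.
\end{corollary}
\begin{IEEEproof}
For $S\le e-1$, this follows from Theorem~\ref{thm:gain}. Suppose that $C_K=\Rts_K$ at some point of $[e-1,Ke-1]$. A supporting line of the concave function $C_K$ at that point also supports the differentiable function $\Rts_K$, so it is the line $(1+S)/(2e)$. Then $C_K(e-1)\le1/2$, which contradicts Theorem~\ref{thm:gain}. By continuity, the strict inequality extends beyond $Ke-1$.
\end{IEEEproof}

\begin{remark}
In the two-way relay channel of~\cite{WNPS}, every link has SNR $P$, and the relay can broadcast the modulo-two sum at any rate below $\Cg(P)$. Since $C_2^\oplus(2P)/2\le\Cg(P)$, Theorem~\ref{thm:gain} shows that the exchange capacity exceeds the joint-decoding rate $\frac14\log(1+2P)$ for every $P>0$.
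\end{remark}

\subsection{Many users}
At low SNR, $F(S)=\Cg(S)+S^3/24+O(S^4)$. The table below compares $F$ with \eqref{eq:ts}, in nats per channel use. At these SNRs, \eqref{eq:ts} is the same for all $K\ge2$.
\begin{center}
\begin{tabular}{c|cccc}
$S$ & $1$ & $e-1$ & $2.5$ & $3.5$\\ \hline
$\Rts_K(S)$ & $0.3466$ & $0.5000$ & $0.6438$ & $0.8277$\\
$F(S)$ & $0.3608$ & $0.5438$ & $0.7150$ & $0.9107$\\
relative gain & $4.1\%$ & $8.8\%$ & $11.1\%$ & $10.0\%$
\end{tabular}
\end{center}
The slope of $F$ falls to $1/(2e)$ at $S_0=(2/\sqrt e-1)^{-1}-1\approx3.69$. Beyond this point it pays to time-share with lattice codes. Since $C_K(Ke-1)\ge K/2$, concavity gives
\begin{equation}
\liminf_{K\to\infty}C_K(S)\ge F(S_0)+\frac{S-S_0}{2e}>\frac{1+S}{2e}+0.083,\qquad S\ge S_0 .
\end{equation}
The improvement over time sharing therefore persists, as $K\to\infty$, at every fixed $S>0$.

\section{Conclusion}\label{sec:conclusion}
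Decoding all messages is never the best way to compute their sum over an equal-power Gaussian multiple-access channel. The structure that helps at low SNR is the invariance of a sum under permutations of its terms. For two users and the sum of codewords, a shared dictionary attains the largest possible gain at low SNR, up to a logarithmic factor.

We have not removed that factor, and we have not determined the capacity at any fixed SNR. Two further questions concern the converse: whether it extends to $K\ge3$, and whether it extends to the modulo-two sum with unrestricted codes (Remark~\ref{rem:scope}). For $K\ge3$, applying Lemma~\ref{lem:genie} to one user at a time pays the cost \eqref{eq:cost2} several times, so another idea is needed. A bound of order $S^3$ that is uniform in $K$ would, by Theorem~\ref{thm:many}, be of exactly the right order.

\appendices

\section{Proof of Lemma~\ref{lem:short}}\label{app:short}
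Put $\yv'=(\cv_1+\sigma\zv)/\sqrt{a+\sigma^2}$. Then
\[
\imath(\cv_1;\cv_1+\sigma\zv)-d\Cg(\rho)=\frac{\|\yv'\|^2-\|\zv\|^2}2
=\Bigl\langle\frac{\yv'+\zv}{\sqrt2},\frac{\yv'-\zv}{\sqrt2}\Bigr\rangle .
\]
The last two vectors are independent white Gaussian vectors with variances $1\pm(1+\rho)^{-1/2}$. The product of these variances is $\rho/(1+\rho)\le a$. For $|\lambda|\le2$, the moment generating function of the inner product is therefore at most $(1-\lambda^2a)^{-d/2}\le e^{\lambda^2da}$, because $\lambda^2a\le1/2$. The Chernoff bound with $\lambda=\pm t/(2da)$ proves the first claim.

For the second claim, write the mixture density as $\varphi_{a+\sigma^2}(\yv)M^{-1}\sum_me^{\imath(\cv_m;\yv)}$. Its mean is $\varphi_{a+\sigma^2}(\yv)$. Split the sum according to whether $\imath(\cv_m;\yv)$ exceeds $\log M-t$. The part above the threshold has expected integral at most $q$, so its expected $L^1$ distance from its mean is at most $2q$. Since $\E e^{\imath(\cv_m;\yv)}=1$ for each $\yv$, the other part has variance at most $e^{-t}\varphi_{a+\sigma^2}(\yv)^2$. Its expected $L^1$ distance from its mean is thus at most $e^{-t/2}$. Adding these bounds and halving proves the claim.

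\section{Proof of Lemma~\ref{lem:completion}}\label{app:completion}
We use the processes in \eqref{eq:filter}. The vector
\[
\wv_1-\vv=\bv_1-\int_0^1\hat\vv_t\dd t
\]
is a completion. By \eqref{eq:follmer} and \eqref{eq:duncan}, its cost is at most $\frac12\int_0^1\E\|\hat\vv_t\|^2\dd t=\frac12\E\|\vv\|^2-I(\vv;\vv+\zv)$. This proves \eqref{eq:cost1}.

For \eqref{eq:cost2}, we subtract only the nonlinear part of the filter and then rescale. Put
\[
x=1+S,\qquad k_t=\frac S{1+St},\qquad f_t=\frac x{1+St},\qquad \uv_t=\hat\vv_t-k_t\yv_t .
\]
Since $f_t'=-k_tf_t$, we have $\mathrm d(f_t\yv_t)=f_t(\mathrm d\wv_t+\uv_t\dd t)$. Since $f_1=1$, integration gives
\[
\vv+\bv_1=\int_0^1f_t\dd\wv_t+\int_0^1f_t\uv_t\dd t .
\]
The function $f$ is deterministic and $\int_0^1f_t^2\dd t=x$. Hence $x^{-1/2}\int_0^1f_t\dd\wv_t$ is standard Gaussian, and subtracting $\vv$ from it yields a completion $\xiv$. With $\gamma=\sqrt x-1\le S/2$,
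\begin{equation}\label{eq:xi}
\sqrt x\,\xiv=\bv_1-\int_0^1(f_t\uv_t+\gamma\vv)\dd t .
\end{equation}

We now bound the energy of this drift. First,
\[
\E\|\vv-k_t\yv_t\|^2=(1-k_tt)^2\,\E\|\vv\|^2+k_t^2tn\le\frac{nS}{1+St}.
\]
By orthogonality, $\E\|\uv_t\|^2=\E\|\vv-k_t\yv_t\|^2-\E\|\vv-\hat\vv_t\|^2$. Thus \eqref{eq:duncan} gives
\begin{equation}\label{eq:uenergy}
\frac12\int_0^1\E\|\uv_t\|^2\dd t\le n\Cg(S)-I(\vv;\vv+\zv).
\end{equation}
Second,
\[
\E\langle\uv_t,\yv_t\rangle=\E\langle\vv-k_t\yv_t,\yv_t\rangle=\frac{t(\E\|\vv\|^2-nS)}{1+St}\le0,
\]
so that
\[
\E\langle\uv_t,\vv\rangle=\E\langle\uv_t,\hat\vv_t\rangle=\E\|\uv_t\|^2+k_t\E\langle\uv_t,\yv_t\rangle\le\E\|\uv_t\|^2 .
\]
Applying \eqref{eq:follmer} to \eqref{eq:xi}, we obtain
\[
I(\vv;\xiv)\le\frac12\int_0^1(f_t^2+2\gamma f_t)\,\E\|\uv_t\|^2\dd t+\frac{\gamma^2nS}2 .
\]
Here $f_t^2+2\gamma f_t\le x(1+2S)\le x^3$ and $\gamma^2S/2\le S^3/8$. Together with \eqref{eq:uenergy}, this proves \eqref{eq:cost2}.

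\section{Proof of Theorem~\ref{thm:scheme}}\label{app:scheme}
Fix $r,\epsilon>0$ with $r+H_{\mathsf N}+\epsilon<I_{\mathsf G}/K$, and a prime $p>K$. We code over $\ell$ blocks of length $d$ and let $\ell\to\infty$.

\paragraph{Code construction}
Draw the following independently, and reveal them to all terminals:
\begin{itemize}
\item one dictionary for each block, as in Definition~\ref{def:ensemble};
\item a uniform matrix $\mathbf A$ over $\mathbb F_p$ with $\lceil\ell(H_{\mathsf N}+\epsilon)/\log p\rceil$ rows and one column for each word of each dictionary;
\item for each user, an outer codebook of length $\ell d$ with i.i.d.\ $\Nc(0,b/K)$ entries.
\end{itemize}
The message of user $k$ has two parts. The first part, of $\ell\sum_i\log_2M_i$ bits, selects one word from each section in each block. Let $\ev_k$ be the indicator vector of the selected words. The second part is a string $m_k$ of $\lfloor\ell r/\log2\rfloor$ bits. The outer codebook is indexed by pairs consisting of such a string and a syndrome. User $k$ sends its selected words, added to the outer codeword indexed by $(m_k,\mathbf A\ev_k)$.

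\paragraph{Decoding the outer layer}
The outer codewords see a multiple-access channel that is memoryless across blocks, with inputs $\gv_1,\dots,\gv_K$, noise $\vv+\zv$, and output $(\yv,\Dc)$. Their indices depend on the selected words. However, the outer codebooks are i.i.d.\ and independent of everything else. The transmitted codewords and their competitors are thus independent of the noise, and the usual random coding analysis~\cite[Ch.~4]{EK} applies. By symmetry, decoding succeeds with high probability if
\[
j(r+H_{\mathsf N}+\epsilon)<\phi(j):=I(\gv_1,\dots,\gv_j;\yv\mid\gv_{j+1},\dots,\gv_K,\Dc),\qquad1\le j\le K .
\]
The increments $\phi(j)-\phi(j-1)=I(\gv_j;\yv|\gv_{j+1},\dots,\gv_K,\Dc)$ are non-increasing, by symmetry and the independence of the inputs. Hence $\phi(j)\ge j\phi(K)/K=jI_{\mathsf G}/K$, and the conditions hold.

\paragraph{Decoding the counts}
The receiver subtracts the outer codewords, which leaves $\vv+\zv$ in each block. It adds the syndromes to get $\mathbf A\sum_k\ev_k$, where $\sum_k\ev_k$ is the sequence of count vectors. It then lists all count sequences whose conditional probability, given the dictionaries and the blocks $\vv+\zv$, is at least $e^{-\ell(H_{\mathsf N}+\epsilon/2)}$. This list has at most $e^{\ell(H_{\mathsf N}+\epsilon/2)}$ members and does not depend on $\mathbf A$. By the law of large numbers, it contains the true sequence with high probability. Counts are smaller than $p$, so distinct sequences remain distinct modulo $p$. The probability that a false member has the correct syndrome is therefore at most $e^{-\ell\epsilon/2}$.

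The counts and the outer codewords determine $\sum_k\xv_k$. The counts also determine the modulo-two sum of the first parts of the messages, and the second parts have been decoded individually.

\paragraph{Fixing the code}
Almost surely, the encoders are one-to-one. Averaged over the code, the entries of $\xv_k$ are i.i.d.\ Gaussian with variance $\sum_ia_i+b/K<S/K$. Hence there is a realization for which both the error probability and $\P\{\|\xv_k\|^2>\ell dS/K\}$, for every $k$, tend to zero. Replace each codeword that is too long by a new, distinct vector of admissible norm. The error probability still vanishes, and the sum rate tends to $K(\sum_i\log M_i+r)/d$. Letting $r\uparrow I_{\mathsf G}/K-H_{\mathsf N}$ proves \eqref{eq:scheme}.

\section{Proof of Theorem~\ref{thm:gain}}\label{app:gain}
The right-hand side of \eqref{eq:gain} is continuous in $S$. It is therefore enough to evaluate \eqref{eq:scheme} for an ensemble of total power exactly $S$, and to apply the result at SNRs that approach the given one from below.

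Take one section, with $a=s/(4K)\le1/8$ and $b=S-s/4\ge3s/4$. Put
\[
A=2\cdot10^6,\qquad\Lambda=\frac{2K}s\ge4,\qquad
d=\Bigl\lceil\frac{AK\log\Lambda}{s^3}\Bigr\rceil,\qquad
t=\frac{das}{50},\qquad q=e^{-t^2/(4da)} .
\]
Then $\log2\le t\le4da$ and
\[
e^{-t/2}\le q=\exp\Bigl(-\frac{ds^3}{4\cdot10^4K}\Bigr)\le\Lambda^{-50}.
\]
Since $d\le A\Lambda^4$ and $K\le\Lambda$, it follows that
\begin{equation}\label{eq:eps}
\epsilon:=dK^4\sqrt q\le A\Lambda^{-17}<10^{-3}.
\end{equation}
A word will be hidden at SNR $\rho_0$ and decoded at SNR $\rho_1$, where
\[
\rho_0=\frac a{1+3s/4},\qquad\rho_1=\frac a{1+(K-1)a}\ge\frac a{1+s/4}.
\]
We have $\Cg(\rho_1)-\Cg(\rho_0)\ge(\rho_1-\rho_0)/(2(1+a))\ge as/10=5t/d$. We can thus choose a power of two $M$ with
\begin{equation}\label{eq:window}
d\Cg(\rho_0)+2t\le\log M\le d\Cg(\rho_1)-2t .
\end{equation}
In particular, $1/M\le q$ and $K\log M\le Kda/2=ds/8$.

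\paragraph{Step 1: The counts have less entropy than the choices}
The users pick distinct words, except with probability at most $K^2q/2$. When they do, all $K!$ assignments of these words to users are equally likely given $N$. Hence
\begin{equation}\label{eq:HN}
H(N)\le K\log M-(1-K^2q/2)\log K!\le K\log M-\log K!+\epsilon .
\end{equation}

\paragraph{Step 2: The counts are nearly decodable}
Use the information density with $\sigma^2=1+(K-1)a$, and declare a word $\cv_m$ present once if $\imath(\cv_m;\vv+\zv)>\log M+t$ and absent otherwise. Condition on the users picking $K$ given distinct indices. Each selected word then sees independent Gaussian noise of variance $\sigma^2$. By Lemma~\ref{lem:short} and \eqref{eq:window}, it is missed with probability at most $q$. Each other word is independent of $\vv+\zv$, so by Markov's inequality it is declared present with probability at most $e^{-t}/M$. The probability of estimating $N$ incorrectly is therefore
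\[
p_e\le K^2q/2+Kq+q\le2K^2q .
\]
The binary entropy of $p_e$ is at most $2\sqrt{p_e}$, and $N$ takes at most $M^K$ values. Fano's inequality gives
\begin{equation}\label{eq:Hsmall}
KH_{\mathsf N}\le K\bigl(2\sqrt{p_e}+p_eK\log M\bigr)\le3dK^3\sqrt q\le2\epsilon .
\end{equation}

\paragraph{Step 3: The output is nearly Gaussian}
Let $x=1+S$, let $p_\Dc$ be the density of $\yv=\gv+\vv+\zv$ given $\Dc$, and let $\Theta=\TV(p_\Dc,\varphi_x)$. Given $\Dc$, the $K$ selected words are independent. Replace them one at a time by independent $\Nc(\mathbf 0,a\Is)$ vectors. The variance of $\gv+\zv$ is at least $1+3s/4$, and adding an independent vector cannot increase total variation distance. By Lemma~\ref{lem:short} and \eqref{eq:window}, each replacement costs at most $2q$ in expectation. Thus $\E\Theta\le2Kq$.

We next convert this into a bound on relative entropy. Since $p_\Dc\le(2\pi(1+b))^{-d/2}$, the ratio $\lambda=p_\Dc/\varphi_x$ satisfies
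\[
\log\lambda(\yv)\le\frac d2\log\frac x{1+b}+\frac{\|\yv\|^2}{2x}\le\frac d8+\frac{\|\yv\|^2}{2x}.
\]
The quantity $\lambda\log\lambda-\lambda+1$ is at most $1-\lambda$ for $\lambda\le1$, and at most $(\lambda-1)\log\lambda$ for $\lambda\ge1$. Integrating against $\varphi_x$ gives
\[
D(p_\Dc\|\varphi_x)\le\Bigl(1+\frac d8\Bigr)\Theta+\frac1{2x}\int(p_\Dc-\varphi_x)_+\|\yv\|^2\dd\yv .
\]
Conditionally on $N$ alone, $\yv$ is white Gaussian with variance $1+b+a\sum_mN_m^2\in[x,Kx]$. Hence $\E\|\yv\|^2\ge dx$ and $\E\|\yv\|^4\le3d^2K^2x^2$. By the Cauchy--Schwarz inequality,
\[
\E\,D(p_\Dc\|\varphi_x)\le\Bigl(1+\frac d8\Bigr)2Kq+\frac{\sqrt3}2dK\sqrt{2Kq}\le\epsilon .
\]
It follows that
\begin{equation}\label{eq:hY}
h(\yv|\Dc)=\E[-\log\varphi_x(\yv)]-\E\,D(p_\Dc\|\varphi_x)\ge\frac d2\log(2\pi ex)-\epsilon .
\end{equation}

\paragraph{Step 4: The rate}
We have $I_{\mathsf G}=h(\yv|\Dc)-h(\vv+\zv|\Dc)$ and $h(\vv+\zv|\Dc)\le h(\zv)+H(N)$. Combining \eqref{eq:HN}, \eqref{eq:Hsmall} and \eqref{eq:hY},
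\[
I_{\mathsf G}-KH_{\mathsf N}\ge d\Cg(S)-K\log M+\log K!-4\epsilon .
\]
This is positive by \eqref{eq:eps}, because $d\Cg(S)\ge ds/3>K\log M$. Using $K!\ge K^{K/2}$ and $d\le2AKs^{-3}\log\Lambda$, the right-hand side of \eqref{eq:scheme} is at least
\[
\Cg(S)+\frac{\log K!-4\epsilon}d\ge\Cg(S)+\frac{K\log K}{4d}\ge\Cg(S)+\frac{s^3\log K}{8A\log\Lambda}.
\]
This proves the theorem with $c_0=1/(8A)$.

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}
We give the dictionary total power $S$, and the Gaussian layer an arbitrarily small fixed power $b>0$. As $F$ is continuous, the extra power is harmless. Below, $K\to\infty$ with all other parameters fixed, and $c$ denotes positive constants that do not depend on $K$.

\paragraph{Step 1: Parameters}
Let $\psi(u)=u/(2(1+u))$. Fix $L$, put $\tau=L^{-1}\int_0^S\psi^2$, and choose $0=u_0<\dots<u_L=S$ such that $\int_{u_{i-1}}^{u_i}\psi^2=\tau$ for every $i$. Define
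\[
w_i=u_i-u_{i-1},\qquad\kappa_i=\frac1{1+u_i},\qquad\theta_i=\sqrt{\tau/w_i},\qquad\mu_i=\sqrt{\kappa_i+\theta_i^2}.
\]
Since $\psi$ is strictly increasing, $\theta_i<\psi(u_i)$. Also, $\kappa_i+\psi(u_i)^2=(1-\psi(u_i))^2$. Hence there is a $\sigma>0$ with
\begin{equation}\label{eq:margin}
\mu_i+\theta_i\le1-4\sigma\qquad\text{for all }i .
\end{equation}
Let $d=\lceil2K\log K/\tau\rceil$, $a_i=w_i/K$ and $E_i=da_i$. Let $M_i$ be the largest power of two not exceeding $Ke^{\kappa_iE_i/2}$. Then
\begin{equation}\label{eq:sizes}
\log K\le\theta_i^2E_i/2,\qquad\log M_i\le\mu_i^2E_i/2 .
\end{equation}
Moreover, $K=o(d)$, each $E_i$ is of order $\log K$, the total $M=\sum_iM_i$ is $K^{O(1)}$, and $M_i\ge K$ for large $K$. The rate of the dictionary satisfies
\[
\lim_{K\to\infty}\frac Kd\sum_i\log M_i=\frac12\sum_i\kappa_iw_i+\frac12\int_0^S\psi^2 .
\]
The mesh of the partition vanishes as $L\to\infty$, so this limit tends to $F(S)$. By Theorem~\ref{thm:scheme}, it remains to show that $I_{\mathsf G}>KH_{\mathsf N}$ for large $K$.

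We have $\E\|\vv\|^2=d\sum_iw_i(1+(K-1)/M_i)\le2dS$. Gaussian noise is the worst additive noise for a Gaussian input, so $I_{\mathsf G}\ge I(\gv;\gv+\vv+\zv)\ge d\Cg(b/(1+2S))$. It thus suffices to prove that $H_{\mathsf N}\to0$.

For an integer array $\Delta=(\Delta_{i,m})$, write
\[
\cv(\Delta)=\sum_{i,m}\Delta_{i,m}\cv_{i,m},\qquad E(\Delta)=\sum_{i,m}\Delta_{i,m}^2E_i .
\]
For fixed $\Delta$, we have $\cv(\Delta)\sim\Nc(\mathbf 0,E(\Delta)\Is/d)$. Let $\hat N$ minimize $\|\vv+\zv-\cv(\hat N)\|$ over all possible count arrays. The error $\Delta=\hat N-N$ satisfies
\begin{equation}\label{eq:ml}
\|\zv-\cv(\Delta)\|\le\|\zv\| .
\end{equation}
Its positive part $\Delta^+$ and negative part $\Delta^-$ have disjoint supports. They have the same total $n_i\le K$ in section $i$, and $\Delta^-\le N$ entrywise.

\paragraph{Step 2: Small errors}
There are at most $(2M+1)^{2\epsilon K}=e^{O(\epsilon d)}$ integer arrays with $\|\Delta\|_1\le2\epsilon K$, where the implied constant does not depend on $\epsilon$. By the chi-squared tail bound, each of them violates
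\begin{equation}\label{eq:rip}
\|\cv(\Delta)\|^2\ge(1-\sigma)E(\Delta)
\end{equation}
with probability at most $e^{-\sigma^2d/4}$. Fix $\epsilon\in(0,1)$ so small that \eqref{eq:rip} holds for all of them, except with probability $e^{-cd}$.

Define the array of noise excesses
\[
\zeta_{i,m}=\bigl(\langle\zv,\cv_{i,m}\rangle-(\mu_i+\sigma)E_i\bigr)_+
+\mathbf 1\{N_{i,m}>0\}\bigl(-\langle\zv,\cv_{i,m}\rangle-(\theta_i+\sigma)E_i\bigr)_+ .
\]
Suppose that the error satisfies $\sum_in_i\le\epsilon K$ and \eqref{eq:rip}. By \eqref{eq:ml}, \eqref{eq:margin} and $2\sum_in_iE_i\le E(\Delta)$,
\begin{align*}
(1-\sigma)E(\Delta)\le2\langle\zv,\cv(\Delta)\rangle
&\le2\sum_in_i(\mu_i+\theta_i+2\sigma)E_i+2\|\Delta\|\|\zeta\|\\
&\le(1-2\sigma)E(\Delta)+2\|\Delta\|\|\zeta\| .
\end{align*}
For large $K$ we have $E(\Delta)\ge\|\Delta\|^2$, and so
\begin{equation}\label{eq:small}
\|\Delta\|_1\le\|\Delta\|^2\le4\|\zeta\|^2/\sigma^2 .
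\end{equation}

Except with probability $e^{-cd}$, we have $\|\zv\|^2\le(1+\sigma)d$. Given such a $\zv$ and given $N$, the variable $\langle\zv,\cv_{i,m}\rangle$ is centered Gaussian with variance at most $(1+\sigma)E_i$. If $X\sim\Nc(0,v)$ and $r\ge0$, then $\E(X-r)_+^2\le ve^{-r^2/(2v)}$. Also, $\mu_i+\sigma\ge(1+\sigma)\mu_i$, and likewise for $\theta_i$. By \eqref{eq:sizes},
\begin{equation}\label{eq:excess}
\E\bigl[\|\zeta\|^2\bigm|\zv,N\bigr]\le2\sum_iE_i\Bigl(M_ie^{-(1+\sigma)\mu_i^2E_i/2}+Ke^{-(1+\sigma)\theta_i^2E_i/2}\Bigr)=O(K^{-\sigma}\log K).
\end{equation}

\paragraph{Step 3: Large errors}
Condition on $N$, and consider error patterns with $\sum_in_i>\epsilon K$. For such a pattern, $\omega=\sum_in_ia_i$ lies in $[\omega_0,S]$, where $\omega_0=\epsilon\min_iw_i$. Let $\kappa(u)=\kappa_i$ for $u\in(u_{i-1},u_i]$. Since $\kappa$ is non-increasing and $n_ia_i\le w_i$,
\[
\sum_in_ia_i\kappa_i\le\int_0^\omega\kappa(u)\dd u\le\log(1+\omega)-\nu,
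\qquad\nu:=\int_0^{\omega_0}\Bigl(\frac1{1+u}-\kappa(u)\Bigr)\dd u>0 .
\]
There are at most $2^{KL}$ choices of $\Delta^-\le N$. For each of them, the number of choices of $\Delta^+$ is at most
\begin{equation}\label{eq:count}
\prod_{i:\,n_i>0}\Bigl(\frac{2eM_i}{n_i}\Bigr)^{n_i}
\le\exp\Bigl(\frac12\sum_in_i\kappa_iE_i+O(K)\Bigr)
\le(1+\omega)^{d/2}e^{-\nu d/2+O(K)} .
\end{equation}

The vector $\zv+\cv(\Delta^-)$ is white Gaussian with variance at least $1+\omega$. By chi-squared tail bounds and $KL=o(d)$, except with probability $e^{-cd}$, every choice of $\Delta^-$ satisfies
\begin{equation}\label{eq:angle}
\frac{\|\zv\|^2}{\|\zv+\cv(\Delta^-)\|^2}\le\frac{e^{\nu/2}}{1+\omega}<1 .
\end{equation}
Condition \eqref{eq:ml} puts $\cv(\Delta^+)$ in the ball of radius $\|\zv\|$ centered at $\zv+\cv(\Delta^-)$. This ball lies in a cone of half-angle $\alpha<\pi/2$, where $\sin^2\alpha$ is the ratio in \eqref{eq:angle}. Such a cone contains at most a fraction $(\sin\alpha)^{d-1}$ of the unit sphere. For a fixed pattern, $\cv(\Delta^+)$ is isotropic and independent of $(\zv,\cv(\Delta^-))$, because the supports are disjoint. The probability that the pattern satisfies both \eqref{eq:ml} and \eqref{eq:angle} is therefore at most $(e^{\nu/2}/(1+\omega))^{(d-1)/2}$. By \eqref{eq:count} and the union bound, a large error has probability at most $e^{-cd}+e^{-\nu d/4+O(K)}$.

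\paragraph{Step 4: The equivocation}
We always have $\|\Delta\|_1\le2KL$. Together with \eqref{eq:small}, \eqref{eq:excess} and Step~3, this gives
\[
\E\|\Delta\|_1=O(K^{-\sigma}\log K)+O(Ke^{-cd}).
\]
At most $(2M)^j$ integer arrays have $1$-norm $j$. Since $N=\hat N-\Delta$,
\[
H_{\mathsf N}\le H(\Delta)\le H(\|\Delta\|_1)+\E\|\Delta\|_1\log(2M)\to0 .
\]
Here we used that the entropy of a non-negative integer variable vanishes with its mean. The theorem follows.

\section{Proof of Theorem~\ref{thm:converse}}\label{app:converse}
After relabeling the users and rescaling the desired combination, we may write it as $\uv=\beta\xv_1+\xv_2$ with $0<|\beta|\le1$. Subtracting the mean of each codebook changes no error probability and does not increase the power. We may thus assume that $\E\xv_k=\mathbf 0$, so that $\vv=\xv_1+\xv_2$ satisfies $\E\|\vv\|^2\le nS$.

By Fano's inequality, $H(\uv|\yv)\le n\epsilon_n$ with $\epsilon_n\to0$. Given either codeword, $\uv$ determines the other. Hence
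\begin{equation}\label{eq:single}
H(\xv_k|\xv_k+\zv)=H(\uv|\yv,\xv_{3-k})\le n\epsilon_n,\qquad k=1,2 .
\end{equation}
Since $H(\xv_k)\ge nR_k$, we get $I(\xv_k;\xv_k+\zv)\ge n(R_k-\epsilon_n)$, and therefore $R_k\le\Cg(P_k)\le P_k/2$.

Define
\[
\Gamma=R_1+R_2-\Cg(S),\qquad
\delta=\Cg(S)-\frac1nI(\vv;\yv)\ge0,\qquad
\eta=\frac1nH(\xv_2|\uv).
\]
We may assume that $\Gamma>0$. From $H(\xv_1,\xv_2)\le I(\vv;\yv)+H(\uv|\yv)+H(\xv_2|\uv)$, we obtain
\begin{equation}\label{eq:c1}
\Gamma\le\eta-\delta+\epsilon_n .
\end{equation}

We now apply Lemma~\ref{lem:genie} twice. First take $\xv'=\mathbf 0$, and use \eqref{eq:cost1} for $\xv_1$, whose power is at most $P_1$. By \eqref{eq:single},
\begin{equation}\label{eq:c2}
\eta\le\frac{P_1}2-R_1+2\epsilon_n\le\frac S2-R_1-R_2+2\epsilon_n\le\frac{S^2}4+2\epsilon_n .
\end{equation}
The second step uses $R_2\le P_2/2$, and the last uses $R_1+R_2>\Cg(S)\ge S/2-S^2/4$.

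Next, let $\xv'$ be an independent copy of $\xv_2$. Then $\xv_1+\xv'$ has the same law as $\vv$, so \eqref{eq:cost2} and \eqref{eq:single} give
\begin{equation}\label{eq:c3}
\eta\le(1+S)^3\delta+\frac{S^3}8+\epsilon_n .
\end{equation}
Thus $\delta\ge(1+S)^{-3}\eta-S^3/8-\epsilon_n$. Insert this into \eqref{eq:c1}, and use $1-(1+S)^{-3}\le3S$ and \eqref{eq:c2}:
\[
\Gamma\le3S\eta+\frac{S^3}8+2\epsilon_n\le\frac78S^3+(6S+2)\epsilon_n .
\]
Letting $n\to\infty$ proves \eqref{eq:converse}.

\end{document}
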